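\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\C}{{\cal C}}
\newcommand{\re}{{\rm Re}}
\newcommand{\im}{{\rm Im}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Angular analysis of $B \to V (\to P_1 P_2) + \bar\ell\ell$ decays with
  arbitrary non-local contributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  At low recoil, ratios of angular observables in $B \to V + \bar\ell\ell$
  decays separate short-distance couplings from form factors, provided that the
  operator product expansion holds locally in $q^2$. Here this assumption is
  dropped and the amplitudes of the leptonic vector current are arbitrary
  complex functions. For any $q^2$ bin, a necessary and sufficient condition is
  derived for the nine binned angular observables to be compatible with given
  form factors and couplings $\C_{10}$, $\C_{10}'$. It provides $i)$ the optimal
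  lower and upper bounds on $|\C_{10}|$, whose distance vanishes quadratically
  with the bin width wherever the longitudinal and parallel amplitudes are not
  universal, $ii)$ a test of form factor ratios which involves neither Wilson
  coefficients nor charm loops and $iii)$ an upper bound, from data alone, on
  the part of the rates that cannot be obtained from smeared amplitudes. In
  addition, a ratio of untagged observables of $\bar{B}_d^0 \to \bar{K}^{*0} +
  \bar\ell\ell$ or $\bar{B}_s, B_s \to \phi + \bar\ell\ell$ is shown to measure
  the weak phase of $\C_{10}$, independently of the size of the strong phases
  and of complex $\C_{7,9}$.
\end{abstract}

%
%
\section{Introduction}

Decays mediated by $b \to s + \bar\ell\ell$ test the flavour structure of the
Standard Model (SM) at the loop level. The LHCb measurements of $\bar{B}_d^0 \to
\bar{K}^{*0} + \bar\mu\mu$ \cite{LHCb:2020, LHCb:2025, LHCb:2026amp} deviate
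from the SM predictions, and it is still debated whether the coupling $\C_9$ or
the non-local matrix elements of four-quark operators are responsible
\cite{Altmannshofer:2026, Bordone:2026}. It is therefore useful to know which
conclusions survive when nothing is assumed about these matrix elements.

At low recoil they can be treated with an operator product expansion (OPE)
\cite{Grinstein:2004, Beylich:2011}. Bobeth, Hiller and van Dyk observed that all
transversity amplitudes then share the same short-distance coefficients. This
leads to the long-distance free ratios $H_T^{(1,2,3)}$, to short-distance free
ratios of form factors and to untagged CP asymmetries \cite{Bobeth:2010,
  Bobeth:2011proc}, later generalised to all semileptonic operators of dimension
six \cite{Bobeth:2012}. The broad $(\bar{c}c)$-resonances violate the underlying
local duality, and their effect has been estimated with models \cite{Lyon:2014,
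  Brass:2016}.

Several approaches go beyond the OPE. It is well known that charm loops do not
contribute to the leptonic axial current, and fits use this to determine
$\C_{10}$ within a chosen parametrisation of the non-local terms
\cite{Altmannshofer:2026, LHCb:2026CP}. Das and Sinha \cite{Das:2012}, and
Mandal, Sinha and Das \cite{Mandal:2014}, eliminated the vector amplitudes
algebraically, the latter for general complex amplitudes. Their relations are
non-linear and hold at fixed $q^2$, so they do not carry over exactly to a bin.
The symmetry relations and geometrical bounds of \cite{Matias:2014, DHMV:2015,
  Unbinned:2025} constrain the observables only among themselves. Recently,
J\"uttner proposed to compare smeared data with smeared amplitudes
\cite{Juttner:2026}. Observables linear in the non-local amplitude can be
compared directly. Rates contain in addition a positive ``defect'', whose size is
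estimated there with resonance models. In this article the vector amplitudes are
eliminated exactly for a bin of any width, and the resulting constraints are
shown to be complete.

We consider the SM and the chirality flipped operators, a narrow vector meson and
the lowest order in QED, where the four-quark operators couple to the leptons
through one photon. The transversity amplitudes are then
\begin{align}
  \label{eq:amp}
  A_{0,\parallel}^{L,R} & = -(v_{0,\parallel} \mp a_{0,\parallel}), &
  A_\perp^{L,R} & = v_\perp \mp a_\perp, &
  a_{0,\parallel} & = \C_- f_{0,\parallel}, &
  a_\perp & = \C_+ f_\perp,
\end{align}
with $\C_\pm = \C_{10} \pm \C_{10}'$. The real functions $f_\lambda(q^2)$,
$\lambda = 0, \parallel, \perp$, are the local transversity form factors
including the normalisation, as in \cite{Bobeth:2012}. The vector amplitudes
$v_\lambda(q^2)$ contain $\C_{7,9}^{(\prime)}$ and all non-local contributions.
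They are left arbitrary, apart from being square integrable.

With the angular coefficients $J_i^j$ of \cite{Bobeth:2012} and $\beta_\ell^2 = 1
- 4 m_\ell^2/q^2$, one has the nine observables
\begin{align}
  U_1 & = -\frac{4 J_2^c}{3\beta_\ell^2} = 2 (|v_0|^2 + |a_0|^2), &
  U_{2,3} & = \frac{4 (2 J_2^s \pm J_3)}{3\beta_\ell^2}
     = 2 (|v_{\perp,\parallel}|^2 + |a_{\perp,\parallel}|^2),
\nonumber \\
  U_4 & = \frac{4\sqrt{2} J_4}{3\beta_\ell^2}
     = 2\, \re (v_0^{} v_\parallel^* + a_0^{} a_\parallel^*), &
  U_5 & = \frac{2\sqrt{2} J_5}{3\beta_\ell}
     = 2\, \re (v_0^{} a_\perp^* + a_0^{} v_\perp^*),
\nonumber \\
  U_6 & = \frac{2 J_6^s}{3\beta_\ell}
     = 2\, \re (v_\parallel^{} a_\perp^* + a_\parallel^{} v_\perp^*), &
  U_7 & = \frac{2\sqrt{2} J_7}{3\beta_\ell}
     = -2\, \im (v_0^{} a_\parallel^* + a_0^{} v_\parallel^*),
\nonumber \\
  U_8 & = \frac{4\sqrt{2} J_8}{3\beta_\ell^2}
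     = -2\, \im (v_0^{} v_\perp^* + a_0^{} a_\perp^*), &
  U_9 & = -\frac{4 J_9}{3\beta_\ell^2}
     = -2\, \im (v_\parallel^{} v_\perp^* + a_\parallel^{} a_\perp^*).
  \label{eq:U}
\end{align}
These expressions are exact in $m_\ell$, and for $m_\ell \to 0$ they exhaust the
angular distribution. A bin is specified by a weight function $\omega(q^2) \geq
0$ with unit integral, and $\av{g} = \int dq^2\, \omega\, g$. From here on $U_i$
stands for $\av{U_i}$, unless a fixed $q^2$ is mentioned. The ratios of
\cite{Bobeth:2010, Bobeth:2011proc} are
\begin{align}
  H_T^{(1)} & = \frac{U_4}{\sqrt{U_1 U_3}}, &
  H_T^{(2)} & = \frac{U_5}{\sqrt{U_1 U_2}}, &
  H_T^{(3)} & = \frac{U_6}{\sqrt{U_2 U_3}}.
\end{align}
For the SM operators the leading order of the OPE gives $v_\lambda = \C_{79}
f_\lambda$ with a single coefficient $\C_{79}$. At fixed $q^2$ this implies
$H_T^{(1)} = 1$ and $H_T^{(2,3)} = 2\rho_2/\rho_1$, where $\rho_1 = |\C_{79}|^2 +
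|\C_{10}|^2$ and $\rho_2 = \re (\C_{79}^{} \C_{10}^*)$.

It is also useful to consider reduced observables $\hat{U}_i$. They are obtained
by dividing each expression in (\ref{eq:U}), before averaging, by the product
$f_\lambda f_{\lambda'}$ that belongs to its two indices, for example $\hat{U}_5
= \av{U_5/(f_0 f_\perp)}$. This is a reweighting of events. It amounts to the
replacements $f_\lambda \to 1$ and $v_\lambda \to c_\lambda \equiv
v_\lambda/f_\lambda$, so every result for the $U_i$ also applies to the
$\hat{U}_i$.

%
%
\section{$\bf \bar{B}_d^0 \to \bar{K}^{*0} (\to K^- \pi^+) + \bar\ell\ell$}

%
\subsection{Any $q^2$ / Allowed axial couplings}

The complex functions on the bin form an infinite-dimensional \emph{real} Hilbert
space ${\cal H}$ with the scalar product $(g, g') = 2\, \re \av{g\, g'^*}$. In it
we choose the two triples
\begin{align}
  ({\sf V}_1, {\sf V}_2, {\sf V}_3) & = (v_0,\, v_\parallel,\, -i v_\perp), &
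  ({\sf A}_1, {\sf A}_2, {\sf A}_3) & = (i a_0,\, i a_\parallel,\, a_\perp),
\end{align}
and form the real matrices $Q_{jk} = ({\sf V}_j, {\sf V}_k)$, $N_{jk} = ({\sf
  A}_j, {\sf A}_k)$ and $X_{jk} = ({\sf V}_j, {\sf A}_k)$. Comparison with
(\ref{eq:U}) shows that the data are $Q + N = S$ and $X_{jk} - X_{kj} =
\epsilon_{jkl}\, w_l$, where
\begin{align}
  \label{eq:Sw}
  S & = \begin{pmatrix} U_1 & U_4 & U_8 \\ U_4 & U_3 & U_9 \\ U_8 & U_9 & U_2
        \end{pmatrix}, &
  w & = \begin{pmatrix} U_6 \\ -U_5 \\ -U_7 \end{pmatrix}.
\end{align}
The symmetric matrix $N$ is free of non-local contributions,
\begin{align}
  \label{eq:N}
  N & = 2 \begin{pmatrix}
    |\C_-|^2 \av{f_0^2} & |\C_-|^2 \av{f_0 f_\parallel} &
       \im (\C_+^{} \C_-^*) \av{f_0 f_\perp} \\
    \cdot & |\C_-|^2 \av{f_\parallel^2} &
       \im (\C_+^{} \C_-^*) \av{f_\parallel f_\perp} \\
    \cdot & \cdot & |\C_+|^2 \av{f_\perp^2}
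  \end{pmatrix}.
\end{align}
Every unit vector in $\mathbb{R}^3$ can be written as $y = e \times e'$ with
orthonormal $e, e'$. With the $3 \times 2$ matrix $R = (e, e')$, the restriction
of a symmetric matrix $M$ to this plane is $M_R = R^T M R$. Its determinant is
denoted by $M[y] = \det M_R = y^T ({\rm adj}\, M)\, y$, where ${\rm adj}$ is the
adjugate. The main result reads as follows.

\medskip
\noindent
\emph{For given $\C_{10}$, $\C_{10}'$ and form factors, vector amplitudes
  $v_\lambda(q^2)$ which reproduce the nine binned observables exist if and only
  if $S - N$ is positive semidefinite and}
\begin{align}
  \label{eq:main}
  (w \cdot y)^2 + \Big( \sqrt{(S - N)[y]} - \sqrt{N[y]} \Big)^2 & \leq S[y]
  \qquad \mbox{\emph{for all unit vectors} } y .
\end{align}

The matrix $Q = S - N$ is a Gram matrix, so $Q \geq 0$ is necessary. Given $Q
\geq 0$, it remains to find all possible $w$. This is done in two steps, using
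standard facts of matrix analysis \cite{Horn:2012}.

$i)$ The possible matrices $X$ are precisely
\begin{align}
  \label{eq:X}
  X & = Q^{1/2} K N^{1/2}, & K^T K & \leq 1,
\end{align}
with real $3 \times 3$ matrices $K$. To see this, regard ${\sf V}$ and ${\sf A}$
as linear maps $\mathbb{R}^3 \to {\cal H}$. Their polar decompositions are ${\sf
  V} = T' Q^{1/2}$ and ${\sf A} = T N^{1/2}$ with isometries $T', T$. Hence $X =
{\sf V}^T {\sf A}$ has the form (\ref{eq:X}) with the contraction $K = T'^T T$.
Conversely, let $K$ be any contraction, and let $T_\perp$ be an isometry whose
range is orthogonal to that of $T$. Then $T' = T K^T + T_\perp (1 - K
K^T)^{1/2}$ satisfies $T'^T T' = 1$ and $T'^T T = K$. The three functions ${\sf
  V} = T' Q^{1/2}$ thus define amplitudes $v_\lambda$ with the required $Q$ and
$X$.

$ii)$ By (\ref{eq:X}) the possible $w$ are a linear image of the set of
contractions. They form a compact convex set, symmetric under $w \to -w$. A
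vector belongs to such a set if and only if, for every $y$, its projection $|w
\cdot y|$ does not exceed the largest projection that occurs in the set. One has
\begin{align}
  w \cdot y & = e^T X e' - e'^T X e = {\rm tr} (K^T Z), &
  Z & = Q^{1/2} R\, \varepsilon R^T N^{1/2}, &
  \varepsilon & = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}.
\end{align}
The maximum of ${\rm tr} (K^T Z)$ over contractions is the sum of the singular
values of $Z$. At most two of them, $\tau_{1,2}$, are non-zero. Since
$\varepsilon N_R\, \varepsilon^T = {\rm adj}\, N_R$, their squares are the
eigenvalues of $Q_R\, {\rm adj}\, N_R$. Therefore
\begin{align}
  \tau_1^2 + \tau_2^2 & = {\rm tr} (Q_R\, {\rm adj}\, N_R) = S[y] - Q[y] - N[y], &
  \tau_1 \tau_2 & = \sqrt{Q[y]\, N[y]} .
\end{align}
The condition $(w \cdot y)^2 \leq (\tau_1 + \tau_2)^2$ is (\ref{eq:main}), which
completes the proof.

Because the condition is also sufficient, no stronger constraint follows from
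these nine numbers without input on $v_\lambda$. Analyticity by itself does not
help in a bounded bin, since polynomials are dense in ${\cal H}$. Omitting the
second term in (\ref{eq:main}) leaves the ordinary positivity conditions, such as
$|H_T^{(2,3)}| \leq 1$. For CP-averaged data one replaces ${\cal H}$ by the direct
sum of one copy for each of the two decays. The proof is unchanged, with $N$
replaced by its CP average.

In the rest of this section $\C_{10}' = 0$. Then $N = x F$ with $x =
|\C_{10}|^2$, where $F$ is (\ref{eq:N}) at $\C_\pm = 1$, and (\ref{eq:main}) can
be solved for $x$. For a plane with $S[y] > 0$ define $H = w \cdot y /
\sqrt{S[y]}$, and let $\mu_1 \geq \mu_2 \geq 0$ be the eigenvalues of $S_R^{-1}
F_R^{}$. Positivity of $Q_R$ means $x \mu_1 \leq 1$, so one can write $x \mu_k =
\sin^2 \alpha_k$ with $\alpha_k \in [0, \pi/2]$. Then $Q[y] = S[y] \cos^2\alpha_1
\cos^2\alpha_2$ and $N[y] = S[y] \sin^2\alpha_1 \sin^2\alpha_2$, and
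(\ref{eq:main}) becomes
\begin{align}
  \label{eq:sine}
  |H| & \leq \sin (\alpha_1 + \alpha_2).
\end{align}
The sum $\alpha_1 + \alpha_2$ increases with $x$, so (\ref{eq:sine}) selects an
interval $[x_-(y), x_+(y)]$. Its ends follow from the identity $\sin^2 (\alpha_1
+ \alpha_2) = \sin^2\alpha_1 + \sin^2\alpha_2 + 2 \sin\alpha_1 \sin\alpha_2 \cos
(\alpha_1 + \alpha_2)$,
\begin{align}
  \label{eq:xpm}
  x_\mp(y) & = \frac{H^2}{\mu_1 + \mu_2 \pm 2 \sqrt{\mu_1 \mu_2 (1 - H^2)}} .
\end{align}
There is one exception. If $\mu_2 \leq (1 - H^2) \mu_1$, then (\ref{eq:sine})
still holds at $\alpha_1 = \pi/2$, and the upper end is $x_+(y) = 1/\mu_1$. When
$S$ has rank two or three, the planes with $S[y] > 0$ are dense and the others
add no condition, by continuity. The allowed values are then exactly
\begin{align}
  \label{eq:range}
  x_{\rm min} \equiv \sup_y x_-(y) \;\leq\; |\C_{10}|^2 \;\leq\;
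  \inf_y x_+(y) \equiv x_{\rm max} .
\end{align}
Each single plane gives valid bounds. For instance, $y = (1, 0, 0)$ requires only
the transverse observables, and (\ref{eq:xpm}) reads
\begin{align}
  x_\mp & = \frac{U_6^2}{F_{22} U_2 + F_{33} U_3 \pm
     2 \sqrt{F_{22} F_{33}\, (U_2 U_3 - U_6^2 - U_9^2)}} .
\end{align}

Two consequences do not depend on the overall normalisation of the form factors,
because a common constant factor in the $f_\lambda$ leaves the range of $xF$
unchanged. First, (\ref{eq:range}) gives the optimal range of
$\av{|v_\lambda|^2}/\av{|a_\lambda|^2} = S_{jj}/(x F_{jj}) - 1$ for each
polarisation. In the OPE this is the ratio $|\C_{79}/\C_{10}|^2$ probed by
$H_T^{(2,3)}$. Second, $x_{\rm min} \leq x_{\rm max}$ is a condition on the data
and the form factors alone. It takes over the role of the short-distance free
ratios of \cite{Bobeth:2010, Bobeth:2011proc} as a test of lattice QCD, and it
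holds for any charm loop.

%
\subsection{Low-$q^2$ / Large recoil region}

At large recoil the photon pole makes $d \equiv c_0 - c_\parallel$ large. We now
show that the interval (\ref{eq:range}) is narrow whenever $d$ does not vanish and
the bin is small. The argument is valid at any $q^2$. For the reduced observables
(\ref{eq:U}) gives
\begin{align}
  \label{eq:d}
  \hat{U}_5 - \hat{U}_6 - i\, \hat{U}_7 & = 2\, \C_{10}^* \av{d}, &
  D \equiv \hat{U}_1 + \hat{U}_3 - 2 \hat{U}_4 & = 2 \av{|d|^2} .
\end{align}
A lower bound on $x$ follows from $|\av{d}|^2 \leq \av{|d|^2}$, and an upper bound
from $\hat{S} - x \hat{F} \geq 0$. In the basis $(1,-1,0)$, $(0,1,0)$, $(0,0,1)$
one has $\hat{F} = {\rm diag} (0, 2, 2)$, and the Schur complement of the entry
$D$ of $\hat{S}$ is the $2 \times 2$ matrix
\begin{align}
  \label{eq:p}
  p_{11} & = \hat{U}_3 - \frac{(\hat{U}_4 - \hat{U}_3)^2}{D}, &
  p_{22} & = \hat{U}_2 - \frac{(\hat{U}_8 - \hat{U}_9)^2}{D}, &
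  p_{12} & = \hat{U}_9 - \frac{(\hat{U}_4 - \hat{U}_3)(\hat{U}_8 - \hat{U}_9)}{D}.
\end{align}
Thus $\hat{S} - x \hat{F} \geq 0$ holds precisely when $2x$ does not exceed the
smaller eigenvalue of $p$. The two bounds are
\begin{align}
  \label{eq:loup}
  x_{\rm lo} & = \frac{(\hat{U}_5 - \hat{U}_6)^2 + \hat{U}_7^2}{2 D}, &
  x_{\rm up} & = \frac{p_{11} + p_{22} - \sqrt{(p_{11} - p_{22})^2 + 4 p_{12}^2}}{4},
\end{align}
and they enclose the optimal interval, $x_{\rm lo} \leq x_{\rm min} \leq x_{\rm
  max} \leq x_{\rm up}$. Let $\sigma_d^2$, $\sigma_\parallel^2$ and
$\sigma_\perp^2$ be the variances $\av{|g - \av{g}|^2}$ of the true functions $g =
d, c_\parallel, c_\perp$ in the bin. For $\av{d} \neq 0$ the distances from the
true value of $x$ obey
\begin{align}
  \label{eq:gap}
  x - x_{\rm lo} & = x\, \frac{\sigma_d^2}{\av{|d|^2}}, &
  x_{\rm up} - x & \leq \left[ \frac{\sigma_d}{|\av{d}|}
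     \sqrt{|\av{c_\parallel}|^2 + |\av{c_\perp}|^2}
     + \sqrt{\sigma_\parallel^2 + \sigma_\perp^2} \right]^2 .
\end{align}
The first relation is immediate from (\ref{eq:d}). For the second take the real
vector $u = (t, \cos\theta - t, \sin\theta)$, which has $u^T \hat{F} u = 2$. From
$u^T (\hat{S} - x_{\rm up} \hat{F}) u \geq 0$ one finds
\begin{align}
  \label{eq:g}
  x_{\rm up} - x & \leq \av{|g|^2}, &
  g & = t\, d + c_\parallel \cos\theta - i\, c_\perp \sin\theta .
\end{align}
Choose $\theta$ such that $\av{c_\parallel} \cos\theta - i \av{c_\perp}
\sin\theta$ is a real multiple of $\av{d}$. This is one real homogeneous linear
equation for $(\cos\theta, \sin\theta)$, so it has a solution. Then choose $t$
such that $\av{g} = 0$, which implies $t^2 |\av{d}|^2 \leq |\av{c_\parallel}|^2 +
|\av{c_\perp}|^2$. The triangle inequality gives $\av{|g|^2}^{1/2} \leq |t|
\sigma_d + |\cos\theta|\, \sigma_\parallel + |\sin\theta|\, \sigma_\perp$, and
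(\ref{eq:gap}) follows.

If the $c_\lambda$ have bounded derivatives, the variances are of second order in
the bin width, and so is $x_{\rm up} - x_{\rm lo}$. At a fixed $q^2$ with $d \neq
0$ both expressions in (\ref{eq:loup}) therefore equal $|\C_{10}|^2$, without
discrete ambiguity, and $x_{\rm lo} = x_{\rm up}$ is an equation for the form
factor ratios. For real amplitudes it gives $(f_\parallel U_5 - f_0 U_6)^2 =
f_\perp^2 (U_1 U_3 - U_4^2)$. Such local relations are the subject of
\cite{Das:2012, Mandal:2014}. Equations (\ref{eq:range}) and (\ref{eq:gap})
supply their rigorous form in a bin.

As an illustration, suppose that the data are generated by the photon pole shape
$c_0 = C$ and $c_\parallel = c_\perp = C (1 - q_0^2/q^2)$, with a flat weight in
$[q_1^2, q_2^2]$. Using (\ref{eq:g}) at $\theta = 0$ and minimising over $t$ one
obtains
\begin{align}
  x_{\rm lo} & = (1 - \epsilon)\, x, &
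  x_{\rm up} & \leq x + \epsilon\, |C|^2, &
  \epsilon & = 1 - \frac{q_1^2\, q_2^2}{(q_2^2 - q_1^2)^2} \ln^2 \frac{q_2^2}{q_1^2} .
\end{align}
The bin $[4, 6]$~GeV$^2$ has $\epsilon = 0.014$. For $|C| \approx |\C_{10}|$, as
in the SM, no other choice of vector amplitudes can then reproduce these data with
$|\C_{10}|$ shifted by more than about $0.7\,\%$. Experimental and form factor
uncertainties come on top of this.

%
\subsection{High-$q^2$ / Low recoil region}

Suppose first that the data have exactly the form predicted by the OPE with
constant coefficients, $\hat{S} = \rho_1 \hat{F}$ and $\hat{w} = 4 \rho_2\, n$,
where $n = (1, -1, 0)$. Since $\hat{F}[y] = 4 (n \cdot y)^2$, all planes with
$\hat{S}[y] > 0$ have $\mu_{1,2} = 1/\rho_1$ and $|H| = 2 |\rho_2|/\rho_1$.
Equation (\ref{eq:range}) yields
\begin{align}
  x_{\rm min,\, max} & = \frac{1}{2} \Big( \rho_1 \mp \sqrt{\rho_1^2 - 4 \rho_2^2} \Big).
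\end{align}
The same range results from the OPE with a free complex $\C_{79}$. For such data
the constraint on $|\C_{10}|$ is thus unchanged when universality and duality are
abandoned.

The binned $H_T^{(2,3)}$ also limit the violation of local duality. Write
$v_\lambda = v_\lambda^{\rm sm} + \delta v_\lambda$, where $v_\lambda^{\rm sm}$ is
the orthogonal projection onto the complex span of $f_0, f_\parallel, f_\perp$.
This smooth part is fixed by the smeared amplitudes $\av{f_{\lambda'}
  v_\lambda}$. These are linear in the non-local matrix elements, and are the kind
of quantity accessible to global duality or to spectral methods on the lattice
\cite{Juttner:2026, Frezzotti:2025}. The remainder $\delta v_\lambda$ is
orthogonal to all smooth parts and to all $a_\lambda$, so that
\begin{align}
  \label{eq:defect}
  S & = S^{\rm sm} + \Sigma, & w & = w^{\rm sm}, &
  \Sigma_{jk} & = (\delta {\sf V}_j, \delta {\sf V}_k) .
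\end{align}
For reduced observables $v_\lambda^{\rm sm} \to \av{c_\lambda}$, and the diagonal
entries of $\Sigma/2$ are the defects in the sense of \cite{Juttner:2026}, where
their positivity is noted. An upper bound follows by applying (\ref{eq:main}) to
the amplitudes $v_\lambda^{\rm sm}$, which gives $(w \cdot y)^2 \leq (S -
\Sigma)[y]$. Let $\delta_0 = \Sigma_{11}/U_1$, $\delta_\parallel =
\Sigma_{22}/U_3$ and $\delta_\perp = \Sigma_{33}/U_2$ be the fractions of the
polarised rates due to $\delta v_\lambda$. A positive $2 \times 2$ determinant is
at most the product of its diagonal entries, so $y = (0,1,0)$ and $y = (1,0,0)$
give
\begin{align}
  \label{eq:DV}
  (1 - \delta_0)(1 - \delta_\perp) & \geq \big( H_T^{(2)} \big)^2, &
  (1 - \delta_\parallel)(1 - \delta_\perp) & \geq \big( H_T^{(3)} \big)^2 .
\end{align}
Evaluating these bounds requires neither form factors nor Wilson coefficients.
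They remain valid for $\C_{10}' \neq 0$ and for CP averages. For reduced
observables the second one is saturated by $\av{c_\parallel} = t\, \C_{10}$ and
$\av{c_\perp} = \C_{10}/t$ with real $t$, and likewise the first. The SM is close
to this situation, with $t \approx -1$, which is why the bounds are strong.

If the measured values coincide with the SM predictions $H_T^{(2)} = -0.972$ and
$H_T^{(3)} = -0.958$ of \cite{Bobeth:2011proc}, then $\delta_{0,\perp} < 6\,\%$
and $\delta_\parallel < 9\,\%$. In the bin $[15, 17]$~GeV$^2$ LHCb found $P_1 =
-0.511 \pm 0.098$ and $P_2 = 0.396 \pm 0.022$ \cite{LHCb:2020}. Neglecting
correlations, this gives $|H_T^{(3)}| = 2 |P_2| / \sqrt{1 - P_1^2} = 0.92 \pm
0.08$. Hence $\delta_{\parallel,\perp} \lesssim 15\,\%$ at the central value, and
$\lesssim 30\,\%$ one standard deviation below it. In contrast, the test
$H_T^{(1)} = 1$ does not involve $v_\perp$. In its reduced form it is also
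satisfied by universal resonances of any size.

Finally, assume only global duality, that is $\av{c_\lambda} = \C_{79}$ for all
three polarisations, and let $\rho_{1,2}$ refer to this average. Then
(\ref{eq:defect}) becomes $\hat{S} = \rho_1 \hat{F} + \Sigma$ and $\hat{w} = 4
\rho_2\, n$. Every $\Sigma \geq 0$ is the Gram matrix of three functions with
vanishing mean. The complete content of the assumption is therefore
\begin{align}
  \hat{U}_5 = \hat{U}_6 & = 4 \rho_2, & \hat{U}_7 & = 0, & \rho_1 & \leq x_{\rm up},
\end{align}
where the fractions in (\ref{eq:p}) are omitted if $D = 0$. The diagonal entries
of $\hat{S} - x_{\rm up} \hat{F} \geq 0$ give $2 x_{\rm up} \leq
\hat{U}_{1,2,3}$. It follows that
\begin{align}
  \label{eq:Hopt}
  |\hat{H}_T^{(2,3)}| \;\leq\; |H_T^{\rm opt}| \;\leq\; \frac{2 |\rho_2|}{\rho_1},
  \qquad\qquad H_T^{\rm opt} \equiv \frac{\hat{U}_6}{2\, x_{\rm up}} .
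\end{align}
Local duality violation can thus only lower $|\hat{H}_T^{(2,3)}|$, and $H_T^{\rm
  opt}$ removes as much of this bias as the binned data permit. It removes all of
it if $c_\lambda = \C_{79} + \eta_\lambda h(q^2)$, with an arbitrary line shape
$h$ of mean zero and complex constants $\eta_0 \neq \eta_\parallel$. Indeed, as
below (\ref{eq:g}) one can solve $t (\eta_0 - \eta_\parallel) + \eta_\parallel
\cos\theta - i \eta_\perp \sin\theta = 0$. Then $u^T \Sigma\, u = 0$, and hence
$x_{\rm up} = \rho_1$.

%
%
\section{CP asymmetries without tagging}

An untagged sample gives access to the CP average of $J_7$ and to the CP
asymmetries of $J_5$ and $J_6^s$ \cite{Kruger:1999, Bobeth:2008}. These are just
the components of $w$. The untagged asymmetries of \cite{Bobeth:2011proc} rely on
the OPE and depend on the strong phase of $\C_{79}$. Altmannshofer, Christensen
and Stangl have pointed out that strong phases fitted from $S_{7,8}$ turn CP
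asymmetries into clean probes, and have carried this out for a polynomial ansatz
\cite{Altmannshofer:2026}. For $\C_{10}$ the ansatz can be avoided altogether. We
allow for $\C_{10}' \neq 0$ again and treat $\bar{B}_s, B_s \to \phi (\to K^- K^+)
+ \bar\ell\ell$, of which the self-tagging decay is a special case.

Without loss of generality, $d$ and its counterpart $\bar{d}$ in the CP-conjugate
decay can be written as
\begin{align}
  d & = r + i s, & \bar{d} & = r^* + i s^* .
\end{align}
The dispersive part $r(q^2)$ and the absorptive part $s(q^2)$ are complex only
through weak phases. The couplings $\C_{7,9}^{(\prime)}$ multiply real form
factors and enter only $r$.

An amplitude $g$ of the $\bar{B}_s$ decay has the partner $\tilde{g} = \pm
\bar{g}$ in the $B_s$ decay to the same final state, with the minus sign for
$\lambda = \perp$ \cite{Bobeth:2008, DescotesGenon:2015}. We take equal production
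rates and neglect CP violation in mixing. The untagged sample is then an
incoherent sum over the two mass eigenstates. Their amplitudes are $(g \pm e^{i
  \Phi_s} \tilde{g})/\sqrt{2}$, which fixes our convention for the mixing phase,
and their lifetimes are proportional to $1 \mp y_s$, with $y_s =
\Delta\Gamma_s/(2 \Gamma_s)$. Up to a common factor, time integration replaces each
product in (\ref{eq:U}) according to
\begin{align}
  \label{eq:mix}
  g\, g'^* & \to g\, g'^* + \tilde{g}\, \tilde{g}'^*
   - y_s \big( e^{-i \Phi_s} g\, \tilde{g}'^* + e^{i \Phi_s} \tilde{g}\, g'^* \big).
\end{align}
Before this replacement, $\hat{U}_5 - \hat{U}_6 = 2\, \re \av{d\, \C_+^*}$ and
$\hat{U}_7 = -2\, \im \av{d\, \C_-^*}$. The amplitude $c_\perp$ has cancelled
because $a_0/f_0 = a_\parallel/f_\parallel$, which holds for both mass
eigenstates. Inserting $\tilde{d} = \bar{d}$ and $\tilde{\C}_\pm = \mp \C_\pm^*$
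into (\ref{eq:mix}), and abbreviating $z_\pm = \C_\pm \pm y_s e^{i \Phi_s}
\C_\pm^*$, the untagged observables become
\begin{align}
  \hat{U}_6^{\rm un} - \hat{U}_5^{\rm un}
    & = -2\, \re \av{d\, z_+^* - \bar{d}\, z_+^{}} = -4\, \im \big( z_+ \av{s}^* \big),
\nonumber \\
  \hat{U}_7^{\rm un}
    & = -2\, \im \av{d\, z_-^* + \bar{d}\, z_-^{}} = -4\, \re \big( z_- \av{s}^* \big).
  \label{eq:un}
\end{align}
The dispersive part has dropped out, together with any weak phases of
$\C_{7,9}^{(\prime)}$. If the four-quark and chromomagnetic operators carry no weak
phase relative to $V_{tb}^{} V_{ts}^*$, then $s$ is real and cancels in the ratio
\begin{align}
  \label{eq:aCP}
  a_{\rm CP}^{(10)} & \equiv
    \frac{\hat{U}_6^{\rm un} - \hat{U}_5^{\rm un}}{\hat{U}_7^{\rm un}}
  = \frac{\im\, [\xi\, (\C_{10} + \C_{10}')]}{\re\, [\xi\, (\C_{10} - \C_{10}')]}, &
  \xi & = 1 - y_s e^{-i \Phi_s} .
\end{align}
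This holds in any bin with $\hat{U}_7^{\rm un} \neq 0$, for non-local
contributions of any size and shape. The only hadronic input is the local form
factors, up to a common normalisation. For $\C_{10}' = 0$ one has $a_{\rm
  CP}^{(10)} = \tan (\arg \C_{10} + \arg \xi)$, where $\arg \xi \simeq y_s \sin
\Phi_s$ is a few mrad. The decay $\bar{B}_d^0 \to \bar{K}^{*0} + \bar\ell\ell$
corresponds to $y_s = 0$, and at fixed $q^2$ the result reads
\begin{align}
  \frac{f_0\, (J_6^s - \bar{J}_6^s)/\sqrt{2} - f_\parallel\, (J_5 - \bar{J}_5)}
       {f_\perp\, (J_7 + \bar{J}_7)}
  & = \frac{\im\, (\C_{10} + \C_{10}')}{\re\, (\C_{10} - \C_{10}')} .
\end{align}

If $\av{s}$ does carry a weak phase, (\ref{eq:un}) shows that the axial couplings
are measured relative to it. In the SM such a phase arises from $V_{ub}^{}
V_{us}^*$. It is about $2\,\%$ times the ratio of the CKM-suppressed to the leading
absorptive matrix element. Numerator and denominator of (\ref{eq:aCP}) vanish at
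leading order in the OPE, so the ratio is complementary to the low recoil
asymmetries. It is best measured at low $q^2$, where LHCb found $S_7 = -0.090 \pm
0.034$ in $[1.1, 6]$~GeV$^2$ \cite{LHCb:2020} and the larger data set continues to
hint at a non-zero value \cite{LHCb:2025, Altmannshofer:2026}.

%
%
\section{Conclusion}

The separation of short- and long-distance physics in $B \to V (\to P_1 P_2) +
\bar\ell\ell$ does not require an OPE as far as the axial couplings are concerned.
Condition (\ref{eq:main}) contains everything that the nine observables of one bin
imply about $\C_{10}$, $\C_{10}'$ and the form factors when the non-local
contributions are unknown. For the SM operators it gives the optimal interval
(\ref{eq:range}) for $|\C_{10}|$ and a short-distance free test of the form
factors.

At low $q^2$ the interval closes quadratically with the bin width. The hadronic
strong phases there give access to the weak phase of $\C_{10}$ through the untagged
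ratio (\ref{eq:aCP}). At high $q^2$ the measured $H_T^{(2,3)}$ bound the part of
the rates which is missed by smeared amplitudes. If duality holds only on average,
$H_T^{\rm opt}$ is the best available lower bound on $2 |\rho_2|/\rho_1$.

These results do not separate $\C_9$ from a hadronic term of the same shape, which
is impossible without theoretical input. Scalar and tensor operators, higher-order
QED effects and the finite width of $V$ have not been included, and the
statistical reach of the reduced observables remains to be studied.

%
%
\end{document}
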